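# The signature bound for the splitting number, by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimasoni, Conway and Zacharova bounded the splitting number of a colored link by its multivariable signature and nullity. We prove their inequality at full strength using a single integer: the total Betti number of a C-complex minus twice the positive index of its Hermitian form. Adding a clasp raises the first number by at most one and cannot lower the second, and this one-sided estimate suffices. We also prove the clasp picture on which both proofs rest, and we prove the Levine–Tristram form of the bound without C-complexes.

## 1. Introduction

Let $L=L_1\cup\dots\cup L_\mu$ be a colored link, that is, an oriented link in $S^3$ partitioned into $\mu$ sublinks. A crossing is *mixed* if its strands have different colors. The *splitting number* $\operatorname{sp}(L)$ is the least number of mixed crossing changes that turn $L$ into the split union $L_1\sqcup\dots\sqcup L_\mu$. Write $\sigma$ and $\eta$ for the multivariable signature and nullity.

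**Theorem** ([CCZ, Theorem 3.1]). *For every colored link $L$ and every $\omega\in(S^1\setminus\{1\})^\mu$,*

$$
\Big|\sigma_L(\omega)-\sum_{i=1}^\mu\sigma_{L_i}(\omega_i)\Big|
+\Big|\mu-1-\eta_L(\omega)+\sum_{i=1}^\mu\eta_{L_i}(\omega_i)\Big|
\le \operatorname{sp}(L).
$$

### Previous proofs

The simplest earlier proof I know is the original one. It realizes a mixed crossing change by adding a clasp to a connected C-complex, which adds a row and a column to a Hermitian matrix. It then uses the fact that bordering a possibly singular Hermitian matrix changes exactly one of its signature and nullity, by exactly one. Finally, it sums over a splitting sequence and quotes the split-union formulas of [CF, Proposition 2.13].

The same paper sketches a four-dimensional proof, for ordered links and generic $\omega$ only. Cavallo, Collari and Conway [CCC] give a general framework for such bounds, but take the mixed crossing estimate from the original proof.

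### What is new

1. **The bordered-matrix step is removed.** We prove a one-sided inequality for one integer, and obtain the other side by reversing the crossing change. Beyond Sylvester's law of inertia, the only linear algebra is that a form-preserving map embeds positive definite subspaces. Singular forms need no attention.

2. **There is no connectivity or basis bookkeeping.** We do not need connected complexes, an extended homology basis, or injectivity on homology. Our integer is additive on split unions, by a block sum, and this accounts for the term $\mu-1$.

3. **The clasp picture is proved.** In [CCZ] it is given by a figure, with the C-complex in standard position at the crossing. An arbitrary C-complex may have sheets passing between the two strands. Section 4 deals with them.

4. **The one-variable bound needs no C-complexes.** Most computations in [CCZ] use the Levine–Tristram form of the theorem. Conway's survey [Con, §2.3] records that it could then be proved only through the multivariable signature. Section 5 proves it from Seifert's algorithm.

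The original proof is already short, and the idea of adding a clasp is theirs. The simplification claimed here is that the deduction from that idea uses fewer and weaker ingredients. Section 3 replaces their whole argument together with its quoted proposition. Section 4 is extra text that justifies a step common to both proofs. The only result about $\sigma$ and $\eta$ that we quote is that they are well defined, which the statement of the theorem already requires.

## 2. Definitions

We use the original definitions of Cimasoni and Florens [CF, §2].

A *C-complex* for $L$ is a union $S=S_1\cup\dots\cup S_\mu$ of compact oriented embedded surfaces without closed components, with $\partial S_i=L_i$. The surfaces meet transversally, without triple points. For $i\ne j$, every component of $S_i\cap S_j$ is a *clasp*: an arc with one end on $L_i$ and the other on $L_j$. Neither $S$ nor the $S_i$ need be connected. Every colored link has a C-complex [Ci, Lemma 1]; Section 4 also reproves this.

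For $\varepsilon\in\{\pm1\}^\mu$ and a cycle $x$ in $S$, let $x^\varepsilon$ be its push-off to the $\varepsilon_i$-side of each $S_i$. Let $A^\varepsilon$ be the matrix of the form $\operatorname{lk}(x^\varepsilon,y)$ on $H_1(S)$. Then

$$
H_S=\sum_\varepsilon\ \prod_{i=1}^\mu\big(1-\overline{\omega}_i^{\,\varepsilon_i}\big)\,A^\varepsilon
$$

defines a Hermitian form on $H_1(S;\mathbb C)$. Writing $b_k$ for Betti numbers, set

$$
\sigma_L(\omega)=\operatorname{sign}H_S,\qquad
\eta_L(\omega)=\operatorname{null}H_S+b_0(S)-1 .
$$

These numbers do not depend on $S$ and are isotopy invariants of $L$. This is [CF, Theorem 2.1], whose proof was completed in [DMO, Theorem 3.2]. Taking $S$ connected gives the definition used in [CCZ].

## 3. Proof of the theorem

We use the following picture, proved in Section 4.

**Clasp Lemma.** *Suppose $L$ and $L'$ differ by a mixed crossing change. Up to isotopy, they have C-complexes $S$ and $S'=S\cup\Delta$, where $\Delta$ is a small disc away from the clasps of $S$. The disc extends one surface of $S$ along a boundary arc, and otherwise meets $S$ in a single new clasp.*

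Fix $\omega$ and a sign $e=\pm1$. For a C-complex $S$, put $b(S)=b_0(S)+b_1(S)$. Let $p(S)$ be the largest dimension of a subspace on which $eH_S$ is positive definite. Counting positive, negative and zero eigenvalues gives

$$
f(L):=1+\eta_L(\omega)-e\,\sigma_L(\omega)=b(S)-2p(S)
$$

for every C-complex $S$ of $L$. Define $f(L_i)$ in the same way, at $\omega_i$.

**Step 1: a mixed crossing change alters $f$ by at most one.**

Take $S\subset S'$ as in the lemma. The disc $\Delta$ meets $S$ in two disjoint arcs, so up to homotopy $S'$ is $S$ with one edge attached. Hence

$$
b(S')\le b(S)+1 .
$$

Cycles in $S$ can be moved away from $\Delta$, and then have the same push-offs in $S$ and in $S'$. So the map $H_1(S;\mathbb C)\to H_1(S';\mathbb C)$ preserves the Hermitian forms. It therefore carries a positive definite subspace injectively onto a positive definite subspace, and

$$
p(S')\ge p(S).
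$$

Thus $f(L')\le f(L)+1$. Applying this to the reverse crossing change gives $|f(L')-f(L)|\le1$.

**Step 2: $f(L_1\sqcup\dots\sqcup L_\mu)=\sum_i f(L_i)$.**

Choose Seifert surfaces $S_i$ in disjoint balls and let $S$ be their union. Cycles in different balls do not link, and the push-off of a cycle in $S_i$ depends only on $\varepsilon_i$. Since $(1-\overline\omega_k)+(1-\omega_k)=|1-\omega_k|^2$, we get

$$
H_S=\bigoplus_{i=1}^\mu\Big(\prod_{k\ne i}|1-\omega_k|^2\Big)H_{S_i}.
$$

The scalar factors are positive, so $p(S)=\sum_i p(S_i)$. Also $b(S)=\sum_i b(S_i)$.

**Conclusion.** Steps 1 and 2 give

$$
\operatorname{sp}(L)\ \ge\ \Big|\sum_i f(L_i)-f(L)\Big|
=\Big|\Big(\mu-1-\eta_L+\sum_i\eta_{L_i}\Big)+e\Big(\sigma_L-\sum_i\sigma_{L_i}\Big)\Big| .
$$

Choose $e$ so that the two summands do not have opposite signs. This is the theorem. ∎

## 4. Proof of the Clasp Lemma

Say that $L_i$ passes over $L_j$ at the crossing, and let $a$ be the vertical segment joining the two strands. Take any C-complex $T$ for $L$. By an isotopy of $T$ preserving $L$, we may arrange the following.

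- The ends of $a$ avoid the clasps. (Slide $T$ along $L$.)
- Near these ends, $T_i$ leaves the upper strand straight up and $T_j$ leaves the lower strand straight down. (Rotate each surface locally about its strand.)
- The interior of $a$ is transverse to $T$ and avoids the clasps. (Use general position.)

Extend $T_i$ by a thin vertical strip that hangs along $a$ and ends just below the lower strand. Cut the strip just above that strand, into a long upper part $D$ and a small tip $\Delta$. Adding $D$ changes the boundary link by an isotopy. Adding $\Delta$ then changes the crossing, and creates exactly one clasp, with $T_j$.

It remains to turn $T\cup D$ into a C-complex $S$ without moving its boundary or touching $\Delta$. The only defects occur where the interior of $a$ crosses some $T_k$. There $D$ meets $T_k$ in a *ribbon arc* $r$, which runs from edge to edge of $D$ and lies in the interior of $T_k$. We remove these arcs one at a time.

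**Case $k=i$.** Cut both sheets along $r$. This severs the strip and opens a slit in the other sheet. Glue the two severed ends to the two lips of the slit as the orientations dictate, and round the corners. This is the usual oriented smoothing of a ribbon singularity. It removes $r$, keeps the boundary, and creates no closed component.

**Case $k\ne i$.** The double arcs in $T_k$, including its intersection with $\Delta$ if there is one, are disjoint. Each has at most one end on $\partial T_k$, so together they separate no component of $T_k$. Every component has boundary. Hence there is an embedded path in $T_k$ from the midpoint of $r$ to $L_k$ that otherwise avoids all double arcs.

Push the middle of the strip along this path, as a thin finger, until it passes $L_k$. This replaces $r$ by two arcs, each running from an end of $r$ alongside the path to $L_k$. Both are clasps, and no other intersections appear.

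Each move removes one ribbon arc and creates none. We end with a C-complex $S$ for $L$ such that $S\cup\Delta$ is a C-complex for $L'$. ∎

A split union has an obvious C-complex, and every colored link is reached from one by mixed crossing changes. So this construction also proves that C-complexes exist.

## 5. The Levine–Tristram bound without C-complexes

In this section $\omega\in S^1\setminus\{1\}$, and $\sigma,\eta$ are the ordinary Levine–Tristram invariants. We use the convention that the positive Hopf link has signature $-1$. Put $\ell(L)=\sum_{i<j}\operatorname{lk}(L_i,L_j)$.

**Proposition** (the one-variable bound of [CCZ, §3]).

$$
\Big|\sigma_L(\omega)+\ell(L)-\sum_i\sigma_{L_i}(\omega)\Big|
+\Big|\mu-1-\eta_L(\omega)+\sum_i\eta_{L_i}(\omega)\Big|\le\operatorname{sp}(L).
$$

*Proof.* Define $f=1+\eta-e\sigma=b-2p$ as before. This time use an ordinary Seifert surface for the whole link, with Seifert matrix $A$ and form $H=(1-\omega)A+(1-\overline\omega)A^T$.

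Let $L_+$ and $L_-$ differ at one mixed crossing, positive in $L_+$. Seifert's algorithm gives surfaces $F_+$ and $F_-$ that differ by a full twist in one band. Hence $A_-=A_++vv^T$, where $v$ counts the signed passages of the basis cycles through that band. It follows that

$$
H_-=H_++|1-\omega|^2\,vv^T .
$$

So $H_-\ge H_+$, and the two forms agree on a subspace of codimension at most one. Therefore $p(F_-)-p(F_+)\in\{0,e\}$. As $b(F_-)=b(F_+)$, we get

$$
f(L_+)-f(L_-)\in\{0,2e\}.
$$

Since $\ell(L_+)-\ell(L_-)=1$, the integer $f-e\ell$ changes by exactly $\pm1$. On the split union, $\ell=0$ and the Seifert matrix is a block sum, so this integer equals $\sum_i f(L_i)$. Thus

$$
\Big|\sum_i f(L_i)-f(L)+e\,\ell(L)\Big|\le\operatorname{sp}(L).
$$

Choose $e$ as in Section 3. ∎

## Credit for the ingredients

The clasp picture is from [CCZ]. In one variable, the combinations $\sigma\pm\eta$ and their behavior under a crossing change are known; see [NO, Lemma 2.1] and [Con, §2.3]. Section 5 reproves that behavior and adds only the correction by $\ell$. Choosing signs to recover a sum of absolute values is also used in [CCC, §2.2].

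Both ribbon moves in Section 4 are classical. For the smoothing see [Fox], and for pushing along an arc see [Coo, Ci]. Fingers with ribbon intersections also appear in the construction of C-complexes from braids in [FKQ].
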